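\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\nl}{\mathrm{nl}}
\renewcommand{\d}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}

\title{Korn and rigidity estimates for degenerate nonlocal energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove the fractional Korn inequality and its geometrically nonlinear counterpart for measurable kernels that may vanish on most pairs of points. For kernels with positive density and the usual upper bound, we show that Korn's inequality at all scales is equivalent to scalar coercivity at all scales.
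\end{abstract}
\maketitle

\section{Introduction}

In bond-based peridynamics \cite{Silling}, an elastic body $\Omega\subset\R^d$ is held together by bonds between pairs of its points. A bond resists a change of its length, but it is free to turn. We ask which families of bonds make the body rigid. The elongation of the bond between $x$ and $y$ is
\[
e^{\lin}_u(x,y)=\Big|(u(x)-u(y))\cdot\frac{x-y}{|x-y|}\Big|
\qquad\text{or}\qquad
e^{\nl}_u(x,y)=\big||u(x)-u(y)|-|x-y|\big|,
\]
according to whether $u:\Omega\to\R^d$ is an infinitesimal displacement or a finite deformation. These quantities vanish on the respective classes of rigid motions
\[
\cR^{\lin}=\{x\mapsto Qx+b\colon Q^T=-Q\},\qquad \cR^{\nl}=\{x\mapsto Qx+b\colon Q^TQ=I\}.
\]
A measurable kernel $K\geq0$ gives the stiffness of the bonds, and the energies are
\[
\cE^{\lin}_\Omega(u)=\int_\Omega\int_\Omega e^{\lin}_u(x,y)^pK(x,y)\d y\d x,\qquad
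\cE^{\nl}_\Omega(u)=\int_\Omega\int_\Omega e^{\nl}_u(x,y)^pK(x,y)\d y\d x.
\]
Throughout, $d\geq2$, $0<s<1$, $1\leq p<\infty$, and $\Omega$ is a bounded connected Lipschitz domain. The problem is to find conditions on $K$ under which the energy controls the distance from $u$ to a single rigid motion in the norm
\[
\|u\|^p_{W^{s,p}(\Omega)}=\|u\|^p_{L^p(\Omega)}+[u]^p_{W^{s,p}(\Omega)},\qquad
[u]^p_{W^{s,p}(\Omega)}=\int_\Omega\int_\Omega\frac{|u(x)-u(y)|^p}{|x-y|^{d+sp}}\d y\d x.
\]

For $\cE^{\lin}$ and $K(x,y)=|x-y|^{-d-sp}$, such an estimate is the fractional Korn inequality. In peridynamics, however, damage is described by deleting bonds. The kernel then vanishes on a set that has no regularity and no translation invariance. Our first condition is the one that Chaker and Silvestre \cite{CS} introduced for scalar energies. Given $\lambda>0$, the set of \emph{neighbors} of $x$ is
\[
\cN(x)=\{y\in\Omega\colon K(x,y)\geq\lambda|x-y|^{-d-sp}\}.
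\]

\begin{assumption}\label{A1}
There are $\lambda>0$ and $\mu\in(0,1)$ such that
\begin{equation}\label{eq:A1}
|\cN(x)\cap B|\geq\mu|B|\qquad\text{for each ball $B\subset\Omega$ and almost every $x\in B$.}\tag{A1}
\end{equation}
\end{assumption}

\begin{remark}
The number $\mu$ may be arbitrarily small, and $K$ need not be symmetric. For example, \eqref{eq:A1} holds if $\cN(x)$ contains the part of $\Omega$ in a double cone with vertex $x$ and fixed aperture. The axis of the cone can be any measurable function of $x$.
\end{remark}

Under this condition both energies are rigid.

\begin{theorem}\label{thm:korn}
Let $K$ satisfy Assumption \ref{A1}. There is a constant $C$, depending only on $\Omega$, $s$, $p$ and $\mu$, such that for every measurable $u:\Omega\to\R^d$,
\begin{equation}\label{eq:korn}
\inf_{R\in\cR^{\lin}}\|u-R\|^p_{W^{s,p}(\Omega)}\leq\frac{C}{\lambda}\,\cE^{\lin}_\Omega(u).
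\end{equation}
If $p>1$, the constant remains bounded as $s\to1$.
\end{theorem}

The second estimate is a nonlocal form of the geometric rigidity theorem of Friesecke, James and M\"uller \cite{FJM}.

\begin{theorem}\label{thm:rigid}
Let $K$ satisfy Assumption \ref{A1}. There is a constant $C$, depending only on $\Omega$, $s$, $p$ and $\mu$, such that for every measurable $u:\Omega\to\R^d$,
\begin{equation}\label{eq:rigid}
\inf_{R\in\cR^{\nl}}\|u-R\|^p_{W^{s,p}(\Omega)}\leq\frac{C}{\lambda}\,\cE^{\nl}_\Omega(u).
\end{equation}
\end{theorem}

We also consider a weaker condition, which counts the bonds at a point and ignores their directions. A related condition is used in \cite{SchwabSilvestre} for equations in non-divergence form.

\begin{assumption}\label{A2}
There are $\lambda>0$ and $\mu\in(0,1)$ such that
\begin{equation}\label{eq:A2}
|\cN(x)\cap B_r(x)|\geq\mu|B_r|\qquad\text{for almost every $x\in\Omega$ and all $r<\dist(x,\partial\Omega)$.}\tag{A2}
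\end{equation}
\end{assumption}

This condition allows the body to be cut in two. The next theorem says that every failure of Korn's inequality is then already visible on scalar functions.

\begin{theorem}\label{thm:equiv}
Let $K$ satisfy Assumption \ref{A2}, and let $K(x,y)\leq\Lambda|x-y|^{-d-sp}$ for some $\Lambda$. The following statements are equivalent.
\begin{enumerate}
\item[(i)] There is $C$ such that for all balls $B$ with $2B\subset\Omega$ and all $\varphi\in W^{s,p}(2B;\R)$,
\[
[\varphi]^p_{W^{s,p}(B)}\leq C\int_{2B}\int_{2B}|\varphi(x)-\varphi(y)|^pK(x,y)\d y\d x.
\]
\item[(ii)] There is $C$ such that for all balls $B$ with $2B\subset\Omega$ and all $u\in W^{s,p}(2B;\R^d)$,
\[
\inf_{R\in\cR^{\lin}}[u-R]^p_{W^{s,p}(B)}\leq C\,\cE^{\lin}_{2B}(u).
\]
\end{enumerate}
If they hold, then \eqref{eq:korn} holds for all $u\in W^{s,p}(\Omega;\R^d)$, with a constant that also depends on $\lambda$, $\Lambda$ and the constant in \textup{(i)}.
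\end{theorem}

Finally, we determine when Assumption \ref{A2} is enough by itself.

\begin{theorem}\label{thm:threshold}
Let $K$ satisfy Assumption \ref{A2}.
\begin{enumerate}
\item[(a)] If $\mu>1/2$, the conclusions of Theorems \ref{thm:korn} and \ref{thm:rigid} hold.
\item[(b)] If $sp>1$, then \eqref{eq:korn} holds for all $u\in W^{s,p}(\Omega;\R^d)$, however small $\mu$ is.
\end{enumerate}
Both statements are sharp. There is a kernel on $\Omega=B_1$ satisfying Assumption \ref{A2} with $\mu=1/2$ for which \eqref{eq:rigid} fails on $W^{s,p}(\Omega;\R^d)$, and so does \eqref{eq:korn} if $sp\leq1$.
\end{theorem}

Let us compare these results with the literature. Nonlocal Poincar\'e--Korn inequalities for radial kernels were proved by Mengesha \cite{Mengesha12} and by Mengesha and Du \cite{MengeshaDu}. The fractional Korn inequality was obtained in the half-space by Mengesha \cite{Mengesha19} and in $\R^d$ by Scott and Mengesha \cite{ScottMengesha}. Bounded domains are treated in \cite{MengeshaScott,Rutkowski,HMMS,ADDLO}. These works concern kernels that are bounded below near the diagonal, and we claim no novelty for \eqref{eq:korn} in that case. The closest result with degeneracy is due to Kassmann, Mengesha and Scott \cite{KMS}, who use the Fourier transform for translation invariant kernels supported in a fixed double cone. As far as we know, \eqref{eq:korn} was open, even for $p=2$, when the cone is allowed to turn measurably from point to point.

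The corresponding scalar question has been answered. Condition (i) of Theorem \ref{thm:equiv} is a version of the comparability hypothesis of Dyda and Kassmann \cite{DK}. For $p=2$, scalar coercivity was established for turning cones by Bux, Kassmann and Schulze \cite{BKS}, and under \eqref{eq:A1} by Chaker and Silvestre \cite{CS}. Both proofs join two points by a chain of bonds and apply the triangle inequality. This step is not available for our energies, because a chain can fold without stretching any of its bonds. For finite frameworks in generic position, Vill\'anyi \cite{Villanyi} proved that high connectivity implies rigidity. Theorem \ref{thm:equiv} is a quantitative statement in the same spirit, although we do not use his result.

Our proof replaces chains by bipartite frameworks, whose rigidity in the finite setting goes back to Bolker and Roth \cite{BolkerRoth}. Any set of bonds of positive measure joins the vertices of some nondegenerate simplex to a common set of positive measure. On that set, which we call a \emph{cluster}, $u$ is close to one rigid motion. A point with many neighbors in a cluster has to follow the same motion. We use this to enlarge the cluster by the ink spots argument of Krylov and Safonov \cite{KS}. The idea that \eqref{eq:A1} makes this argument terminate after a bounded number of steps is taken from \cite{CS}. Under \eqref{eq:A2} there may be several clusters, and the task is to exclude an interface between them. In either case we obtain an $L^p$ estimate in each ball, and the theorems follow by summing over positions and scales.

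The method needs sets of bonds of positive Lebesgue measure, so it does not apply to singular measures in place of $K$. We also do not know whether Assumption \ref{A2} can be removed from Theorem \ref{thm:equiv}.

Section \ref{s:prelim} fixes the notation. Clusters are constructed in Section \ref{s:clusters} and enlarged in Section \ref{s:growing}. Section \ref{s:proofs} contains the summation and the proofs of the four theorems.

\section{Preliminaries}\label{s:prelim}

\subsection{Notation}
The letters $c$ and $C$ denote positive constants that may change from line to line. We write $B_r=B_r(0)$, and $aB$ is the ball concentric with $B$ whose radius is $a$ times as large. When $e_u$, $\cR$ and $\cE$ carry no superscript, the statement holds in both the linear and the nonlinear case. We set $e_u(x,x)=0$. Define
\[
k(x,y)=\min\big(1,\lambda^{-1}|x-y|^{d+sp}K(x,y)\big),\qquad
\cD(U)=\int_U\int_U k(x,y)\frac{e_u(x,y)^p}{|x-y|^d}\d y\d x.
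\]
Then $0\leq k\leq1$ and $\cN(x)=\{y\colon k(x,y)=1\}$.

We use two invariances. First, replacing $u$ by $r^{-1}u(z+r\,\cdot)$ and $k$ by $k(z+r\,\cdot,z+r\,\cdot)$ preserves \eqref{eq:A1} and \eqref{eq:A2}. All estimates in Sections \ref{s:clusters} and \ref{s:growing} are invariant under this change, so it suffices to prove them for $B=B_1$. Second, for $R\in\cR$, the elongation is unchanged if $u$ is replaced by $u-R$ in the linear case, or by $R^{-1}\circ u$ in the nonlinear case.

\subsection{Polynomials on sets of positive measure}
The following weak form of the Remez inequality will be enough.

\begin{lemma}\label{lem:remez}
Let $B$ be a ball and let $Y\subset B$ satisfy $|Y|\geq m|B|$ with $m>0$. For every polynomial $P$ of degree at most two,
\[
\sup_B|P|\leq\frac{C}{|B|}\int_Y|P|,
\]
where $C$ depends only on $d$ and $m$.
\end{lemma}

\begin{proof}
Let $B=B_1$. The polynomials with $\sup_B|P|=1$ form a compact set, and each of them vanishes only on a null set. Hence there is $t=t(d,m)>0$ such that $|B\cap\{|P|\leq t\}|\leq m|B|/2$ for all of them. It follows that $\int_Y|P|\geq tm|B|/2$.
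\end{proof}

In particular, if $B$ has radius $r$ and $R,R'$ are affine maps, then
\begin{equation}\label{eq:affine}
\sup_B|R-R'|+r|\nabla R-\nabla R'|\leq Cr^{-d/p}\big(\|u-R\|_{L^p(Y)}+\|u-R'\|_{L^p(Y)}\big).
\end{equation}

\section{Finding rigid clusters}\label{s:clusters}

The results of this section do not involve the kernel. The first one takes the place of the triangle inequality: a point is held in position by its bonds to a set of positive measure.

\begin{lemma}\label{lem:anchor}
Let $B$ be a ball, $x\in B$, and $Y\subset B$ with $|Y|\geq m|B|$, $m>0$. For every $R\in\cR$,
\[
|u(x)-R(x)|\leq\frac{C}{|B|}\int_Y\big(e_u(x,y)+|u(y)-R(y)|\big)\d y,
\]
where $C$ depends only on $d$ and $m$.
\end{lemma}

\begin{proof}
Let $B=B_1$ and denote the integrand by $h(y)$.

In the linear case we may take $R=0$. Then $|u(x)\cdot(x-y)|\leq2h(y)$. The function $y\mapsto u(x)\cdot(x-y)$ is affine with gradient $-u(x)$, so Lemma \ref{lem:remez} gives the claim.

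In the nonlinear case we may take $R$ to be the identity. With $z=u(x)$ we have
\[
\big||z-y|-|x-y|\big|\leq h(y).
\]
If $|z-x|\geq8$, the left-hand side is at least $|z-x|-4\geq|z-x|/2$, and we are done. Otherwise $\big||z-y|^2-|x-y|^2\big|\leq12h(y)$. The difference of squares is affine in $y$ with gradient $2(x-z)$, and we apply Lemma \ref{lem:remez} again.
\end{proof}

The next lemma produces a cluster. It is essential that the error is linear in $\varepsilon$.

\begin{lemma}\label{lem:seed}
Let $B$ be a ball and let $G\subset B\times B$ satisfy $|G|\geq m|B|^2$ with $m>0$. Assume that $e_u\leq\varepsilon$ on $G$ for some $\varepsilon\geq0$. Then there is $R\in\cR$ such that the set $A=\{x\in B\colon|u(x)-R(x)|\leq C\varepsilon\}$ satisfies
\[
|G\cap(A\times A)|\geq c|B|^2.
\]
The constants $c$ and $C$ depend only on $d$ and $m$.
\end{lemma}

\begin{proof}
Let $B=B_1$. We write $O(\varepsilon)$ for quantities bounded by $C(d,m)\varepsilon$.

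\textbf{Step 1: A simplex with many common neighbors.}
Let $G^y=\{x\colon(x,y)\in G\}$ and $Y_0=\{y\colon|G^y|\geq m|B|/2\}$. Then $|Y_0|\geq m|B|/2$. Choose $c_0>0$ so small that the tuples $(x_0,\dots,x_d)\in B^{d+1}$ violating
\begin{equation}\label{eq:simplex}
|\det(x_1-x_0,\dots,x_d-x_0)|\geq c_0
\end{equation}
form a set of measure at most $\frac12(m|B|/2)^{d+1}$. For each $y\in Y_0$, at least half of the tuples in $(G^y)^{d+1}$ satisfy \eqref{eq:simplex}. By Fubini's theorem there is one tuple satisfying \eqref{eq:simplex} for which
\[
Y=\{y\in Y_0\colon(x_i,y)\in G\text{ for }i=0,\dots,d\}
\]
has measure at least $c$. For $y\in Y$ we write
\[
\xi=y-x_0,\qquad w=u(y)-u(x_0),\qquad\xi_i=x_i-x_0,\qquad w_i=u(x_i)-u(x_0).
\]
In the next two steps we find $R\in\cR$ with $u-R=O(\varepsilon)$ on $Y$.

\textbf{Step 2: The linear case.}
For $y\in Y$ and $i=0,\dots,d$ we have $(w-w_i)\cdot(\xi-\xi_i)=O(\varepsilon)$. The relation for $i=0$ is $w\cdot\xi=O(\varepsilon)$. Subtracting it from the others gives
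\[
w\cdot\xi_i=w_i\cdot(\xi_i-\xi)+O(\varepsilon),\qquad i=1,\dots,d.
\]
By \eqref{eq:simplex}, $w=L\xi+b+O(\varepsilon)$ with a matrix $L$ and a vector $b$ independent of $y$. Hence $(L\xi+b)\cdot\xi=O(\varepsilon)$ on $Y$. Lemma \ref{lem:remez} bounds the coefficients of this polynomial, so $L+L^T=O(\varepsilon)$. We take $R(y)=u(x_0)+\frac12(L-L^T)\xi+b$.

\textbf{Step 3: The nonlinear case.}
Let $\varepsilon_0=\varepsilon_0(d,m)\leq1$ be a small constant. If $\varepsilon\geq\varepsilon_0$, we take $R(y)=u(x_0)+\xi$, since $|w-\xi|\leq4+\varepsilon=O(\varepsilon)$ on $Y$.

Suppose that $\varepsilon<\varepsilon_0$. Then $|w|\leq3$ and $|w_i|\leq6$, and therefore
\[
|w-w_i|^2=|\xi-\xi_i|^2+O(\varepsilon),\qquad i=0,\dots,d.
\]
Subtracting the relation for $i=0$ gives
\[
\xi\cdot\xi_i=w\cdot w_i+\tfrac12\big(|\xi_i|^2-|w_i|^2\big)+O(\varepsilon).
\]
By \eqref{eq:simplex}, $\xi=Mw+b'+O(\varepsilon)$, where $M$ and $b'$ are independent of $y$ and $|M|+|b'|\leq C$. For any unit vector $\nu$, this confines $Y$ to a slab of width $C(|M^T\nu|+\varepsilon)$. Since $|Y|\geq c$, we get $|M^T\nu|\geq c$ if $\varepsilon_0$ is small. Thus $M$ has a bounded inverse $L$, and $w=L\xi+b+O(\varepsilon)$ with $|L|+|b|\leq C$.

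The relation for $i=0$ now reads $|L\xi+b|^2-|\xi|^2=O(\varepsilon)$ on $Y$. By Lemma \ref{lem:remez}, $L^TL-I=O(\varepsilon)$. The polar decomposition provides an orthogonal matrix $Q$ with $L-Q=O(\varepsilon)$. We take $R(y)=u(x_0)+Q\xi+b$.

\textbf{Step 4: The other endpoints.}
Since $Y\subset Y_0$, we have $|G\cap(B\times Y)|\geq c_1$ for some $c_1=c_1(d,m)>0$. Let $X$ be the set of those $x\in B$ for which $\{y\in Y\colon(x,y)\in G\}$ has measure at least $c_1/(2|B|)$. Then $|G\cap(X\times Y)|\geq c_1/2$, and Lemma \ref{lem:anchor} gives $u-R=O(\varepsilon)$ on $X$.
\end{proof}

\begin{corollary}\label{cor:clusters}
Let $G\subset B\times B$, let $e_u\leq\varepsilon$ on $G$, and let $\tau>0$. There are $R_1,\dots,R_n\in\cR$ with $n\leq C$ such that the sets $A_i=\{x\in B\colon|u(x)-R_i(x)|\leq C\varepsilon\}$ satisfy
\[
\Big|G\setminus\bigcup_{i=1}^n(A_i\times A_i)\Big|\leq\tau|B|^2.
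\]
Here $C$ depends only on $d$ and $\tau$.
\end{corollary}

\begin{proof}
As long as the uncovered part of $G$ has measure larger than $\tau|B|^2$, apply Lemma \ref{lem:seed} to it. Each application covers a further set of measure at least $c(d,\tau)|B|^2$.
\end{proof}

\section{Growing the clusters}\label{s:growing}

We now show that one rigid motion serves for a whole ball. There are three arguments, corresponding to our different hypotheses on the kernel.

\subsection{Density in all directions}

\begin{proposition}\label{prop:A1}
Let $K$ satisfy Assumption \ref{A1}. For every ball $B$ with $5B\subset\Omega$ and every measurable $u$,
\begin{equation}\label{eq:poincare}
\inf_{R\in\cR}\int_B|u-R|^p\leq C\,\cD(5B),
\end{equation}
where $C$ depends only on $d$, $p$ and $\mu$.
\end{proposition}

The proof repeatedly extends an estimate from most of a ball to all of it.

\begin{lemma}\label{lem:fill}
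Let $K$ satisfy Assumption \ref{A1}. Let $B\subset\Omega$ be a ball and $A$ a measurable set with $|B\setminus A|\leq\frac\mu2|B|$. Then for every $R\in\cR$,
\[
\int_B|u-R|^p\leq C\Big(\int_{A\cap B}|u-R|^p+\cD(B)\Big),
\]
where $C$ depends only on $d$, $p$ and $\mu$.
\end{lemma}

\begin{proof}
For almost every $x\in B$, the set $Y=\cN(x)\cap A\cap B$ has measure at least $\frac\mu2|B|$. We apply Lemma \ref{lem:anchor} and H\"older's inequality, and use $|B|^{-1}\leq C|x-y|^{-d}$ for $y\in B$. This gives
\[
|u(x)-R(x)|^p\leq\frac{C}{|B|}\int_{A\cap B}|u-R|^p+C\int_Bk(x,y)\frac{e_u(x,y)^p}{|x-y|^d}\d y.
\]
Now integrate over $x\in B$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:A1}]
Let $B=B_1$ and assume that $D=\cD(B_5)$ is finite. The pairs $(x,y)\in B_1\times B_1$ with $y\in\cN(x)$ have measure at least $\mu|B_1|^2$. By Chebyshev's inequality, $e_u\leq CD^{1/p}$ on at least half of them. Lemma \ref{lem:seed} gives $R\in\cR$ and $A_0\subset B_1$ with
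\[
|A_0|\geq c_0,\qquad\int_{A_0}|u-R|^p\leq CD.
\]
This motion $R$ is fixed from now on. Let $\gamma=5^{-d}\mu/2$, choose $n=n(d,\mu)$ with $(1+\gamma)^nc_0>|B_2|$, and set $\theta=1/n$.

Suppose that for some $j<n$ we have a set $A_j\subset B_{1+j\theta}$ with
\begin{equation}\label{eq:induction}
|A_j|\geq(1+\gamma)^jc_0,\qquad\int_{A_j}|u-R|^p\leq C_jD,
\end{equation}
where $C_j$ depends only on $j$, $d$, $p$ and $\mu$. There are two possibilities.

\textbf{Case 1:} $|B_\theta(z)\setminus A_j|>\frac\mu2|B_\theta|$ for all $z\in A_j$.
By continuity in the radius, each density point $z\in A_j$ is the center of a ball $B^z$ of radius less than $\theta$ with $|B^z\setminus A_j|=\frac\mu2|B^z|$. The Vitali covering lemma selects countably many disjoint balls $B^i$ among them with $\sum_i|B^i|\geq5^{-d}|A_j|$. Let $A_{j+1}=A_j\cup\bigcup_iB^i$. Then $A_{j+1}\subset B_{1+(j+1)\theta}$ and $|A_{j+1}|\geq(1+\gamma)|A_j|$. Since the balls are disjoint, Lemma \ref{lem:fill} gives
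\[
\sum_i\int_{B^i}|u-R|^p\leq C\Big(\int_{A_j}|u-R|^p+D\Big).
\]
Thus \eqref{eq:induction} holds for $j+1$.

\textbf{Case 2:} $|B_\theta(z)\setminus A_j|\leq\frac\mu2|B_\theta|$ for some $z\in A_j$.
Lemma \ref{lem:fill} gives $\int_{B_\theta(z)}|u-R|^p\leq CD$. Let $\kappa=(1-\mu/2)^{-1/d}$ and $r_i=\min(\kappa^i\theta,3)$. The same lemma applies to the ball $B_{r_{i+1}}(z)$ and the set $B_{r_i}(z)$. After a number of steps depending only on $d$ and $\mu$, we obtain $\int_{B_3(z)}|u-R|^p\leq CD$. Since $B_1\subset B_3(z)\subset B_5$, this proves \eqref{eq:poincare}.

Case 1 cannot occur for all $j<n$, because that would give $A_n\subset B_2$ and $|A_n|>|B_2|$.
\end{proof}

\subsection{Density above one half}

Here it is enough to count bonds at a single scale.

\begin{proposition}\label{prop:half}
The estimate \eqref{eq:poincare} also holds under Assumption \ref{A2} with $\mu>1/2$.
\end{proposition}

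\begin{proof}
Let $B=B_1$, $\eta=\mu-1/2$, and assume that $D=\cD(B_5)$ is finite. Choose $\delta\in(0,1)$ such that $|B_1(x)\cup B_1(x')|\leq(1+\eta)|B_1|$ whenever $|x-x'|\leq3\delta$. Then fix $\tau>0$ with
\[
8\tau<\eta|B_1|,\qquad2\tau<|B_\delta|.
\]
Let $G=\{(x,y)\colon x\in B_3,\ y\in\cN(x)\cap B_1(x)\}$. By Chebyshev's inequality and Corollary \ref{cor:clusters}, there are motions $R_1,\dots,R_n$ with $n\leq C$ and a number $T\leq CD^{1/p}$ such that the sets $A_i=\{x\in B_4\colon|u(x)-R_i(x)|\leq T\}$ satisfy
\begin{equation}\label{eq:cover}
\Big|G\setminus\bigcup_i(A_i\times A_i)\Big|\leq\tau^2.
\end{equation}

We first make these sets almost disjoint. If $|A_i\cap A_j|\geq\tau/n^2$ for some $i\neq j$, then $|R_i-R_j|\leq CT$ in $B_4$ by Lemma \ref{lem:remez}. In that case we discard $R_j$ and replace $T$ by $(1+C)T$, which preserves \eqref{eq:cover}. We repeat this, always with the original value of $n$. After at most $n$ steps, the points that belong to more than one $A_i$ form a set of measure at most $\tau$, and still $T\leq CD^{1/p}$.

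Call $x\in B_3$ \emph{good} if it satisfies \eqref{eq:A2}, belongs to at most one $A_i$, and the section at $x$ of the set in \eqref{eq:cover} has measure at most $\tau$. The remaining points of $B_3$ have measure at most $2\tau$. A good point belongs to exactly one set $A_{i(x)}$, and
\[
|A_{i(x)}\cap B_1(x)|\geq\mu|B_1|-\tau.
\]
If $x,x'$ are good, $|x-x'|\leq3\delta$ and $i(x)\neq i(x')$, it follows that
\[
(1+2\eta)|B_1|-3\tau\leq|B_1(x)\cup B_1(x')|\leq(1+\eta)|B_1|,
\]
which contradicts the choice of $\tau$. Each ball $B_\delta(z)$ with $z\in B_2$ contains a good point. Moving $z$ in steps of length at most $\delta$, we see that $i(x)$ has one value $i$ at all good points of $B_2$.

Hence $|B_2\setminus A_i|\leq2\tau$. For almost every $x\in B_1$, the set $\cN(x)\cap B_1(x)\cap A_i$ then has measure at least $|B_1|/4$. Lemma \ref{lem:anchor} gives
\[
|u(x)-R_i(x)|^p\leq CT^p+C\int_{B_1(x)}k(x,y)e_u(x,y)^p\d y,
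\]
and we integrate over $B_1$.
\end{proof}

\subsection{Small density}

This subsection concerns the linear case. Condition (i) of Theorem \ref{thm:equiv} will enter in the following scale invariant form: for all balls $B$ with $2B\subset\Omega$ and all Lipschitz functions $\varphi:2B\to\R$,
\begin{equation}\label{eq:scalar}
[\varphi]^p_{W^{s,p}(B)}\leq C_0\int_{2B}\int_{2B}k(x,y)\frac{|\varphi(x)-\varphi(y)|^p}{|x-y|^{d+sp}}\d y\d x.
\end{equation}
We show by a hole-filling argument that \eqref{eq:scalar} also detects functions slightly rougher than $W^{s,p}$. This is in the spirit of the self-improving properties found in \cite{KuusiMingioneSire}.

\begin{lemma}\label{lem:scalar}
There is $\sigma\in(0,s)$, depending only on $d$, $s$, $p$ and $C_0$, with the following property. Let $0\leq k\leq1$ satisfy \eqref{eq:scalar}, let $U\subset\Omega$ be a ball, and let $\varphi\in W^{\sigma,p}(U)$. If $\varphi(x)=\varphi(y)$ for almost all $(x,y)\in U\times U$ with $k(x,y)>0$, then $\varphi$ is constant.
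\end{lemma}

\begin{proof}
For a set $V$ sufficiently far from $\partial U$, define
\begin{align*}
\omega(V,t)&=t^{-d-sp}\int_V\int_{B_t(x)}|\varphi(x)-\varphi(y)|^p\d y\d x,\\
J(V,a,b)&=\int_V\int_{B_b(x)\setminus B_a(x)}\frac{|\varphi(x)-\varphi(y)|^p}{|x-y|^{d+sp}}\d y\d x.
\end{align*}
For $|x-y|<t$, compare both $\varphi(x)$ and $\varphi(y)$ with $\varphi(z)$, and average over $2t\leq|z-x|<3t$. This yields
\begin{equation}\label{eq:omega}
\omega(V,t)\leq CJ(V+B_t,t,4t).
\end{equation}
A standard mollification $\varphi_t$ at scale $t$ satisfies
\begin{equation}\label{eq:mollify}
\int_V\big(|\varphi-\varphi_t|^p+t^p|\nabla\varphi_t|^p\big)\leq Ct^{sp}\omega(V,t).
\end{equation}

Apply \eqref{eq:scalar} to $\varphi_t$. On the right-hand side, we estimate the pairs with $|x-y|<t$ by means of $\nabla\varphi_t$. For the other pairs with $k(x,y)>0$, the hypothesis gives $|\varphi_t(x)-\varphi_t(y)|\leq|\varphi_t-\varphi|(x)+|\varphi_t-\varphi|(y)$. By \eqref{eq:mollify}, $[\varphi_t]^p_{W^{s,p}(B)}\leq C\omega(2B,t)$. A second use of \eqref{eq:mollify} gives
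\[
\int_B\int_{B\setminus B_t(x)}\frac{|\varphi(x)-\varphi(y)|^p}{|x-y|^{d+sp}}\d y\d x\leq C\omega(2B,t).
\]
We take $B=B_{2r}(z)$, integrate over $z\in V+B_r$, and use \eqref{eq:omega}. For $t\leq r$ and $V+B_{10r}\subset U$, the result is
\begin{equation}\label{eq:hole}
J(V,t,r)\leq C_1J(V+B_{6r},t,4t),\qquad C_1=C_1(d,s,p,C_0).
\end{equation}

Fix an integer $M\geq2C_1$ and choose $\sigma\in(0,s)$ with $4^{M(s-\sigma)p}<2$. Let $V_0$ be a ball compactly contained in $U$, and let $r_0$ be small. Set
\[
r_n=4^{-Mn}r_0,\qquad V_{n+1}=V_n+B_{6r_n},\qquad J_n=J(V_n,r_{n+1},r_n).
\]
By \eqref{eq:hole}, $J_n\leq C_1J(V_{n+1},t,4t)$ for each of the values $t=4^{-i}r_{n+1}$, $i=1,\dots,M$. The sum of these inequalities is $MJ_n\leq C_1J_{n+1}$. Therefore
\[
2^nJ_0\leq J_n\leq r_{n+1}^{-(s-\sigma)p}[\varphi]^p_{W^{\sigma,p}(U)}.
\]
Letting $n\to\infty$, we find $J_0=0$. By \eqref{eq:omega} with $t=r_1$, the function $\varphi$ is constant on $\{x\in V_0\colon\dist(x,\partial V_0)>r_1\}$. Since $V_0$ is arbitrary and $r_0$ can be taken as small as we like, the lemma follows.
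\end{proof}

\begin{proposition}\label{prop:small}
Let $K$ satisfy Assumption \ref{A2}, and assume that $sp>1$ or that \eqref{eq:scalar} holds. There is $\sigma\in(0,s)$ such that for every $\tau>0$, every ball $B$ of radius $r$ with $5B\subset\Omega$, and every $u\in W^{\sigma,p}(5B;\R^d)$,
\[
\inf_{R\in\cR^{\lin}}\int_B|u-R|^p\leq\tau r^{\sigma p}[u]^p_{W^{\sigma,p}(5B)}+C_\tau\cD(5B).
\]
The constant $C_\tau$ depends only on $\tau$, $d$, $s$, $p$, $\mu$ and, in the second case, $C_0$.
\end{proposition}

\begin{proof}
In the first case let $\sigma=1/p$. In the second case take $\sigma$ from Lemma \ref{lem:scalar}. Suppose that the estimate fails for some $\tau$. After scaling and normalizing, we obtain weights $k_n$ on $B_5\times B_5$, satisfying the hypotheses with the same constants, and fields $u_n$ of mean zero in $B_5$ such that
\[
\inf_R\int_{B_1}|u_n-R|^p=1,\qquad[u_n]^p_{W^{\sigma,p}(B_5)}\leq\frac1\tau,\qquad\int_{B_5}\int_{B_5}k_ne_{u_n}^p\to0.
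\]
Along a subsequence, $u_n\to u$ in $L^p(B_5)$ with $u\in W^{\sigma,p}(B_5)$, and $k_n\to k$ weakly-$*$ in $L^\infty$. The field $u$ is not a rigid motion in $B_1$. Since $e_{u_n}\to e_u$ in $L^p$, we have $e_u=0$ almost everywhere on $\{k>0\}$. Moreover,
\begin{equation}\label{eq:degree}
\int_{B_1(x)}k(x,y)\d y\geq\mu|B_1|\qquad\text{for almost every }x\in B_2.
\end{equation}
In the second case, \eqref{eq:scalar} passes to the limit as well, because for Lipschitz $\varphi$ the factor multiplying $k$ is integrable.

Apply Corollary \ref{cor:clusters} in $B_3$ with $\varepsilon=0$ and a sequence of tolerances tending to zero. We obtain countably many distinct motions $R_i$ such that, with $A_i=\{x\in B_3\colon u(x)=R_i(x)\}$, almost every pair in $B_3\times B_3$ with $k>0$ lies in some $A_i\times A_i$. The sets $A_i$ are disjoint up to null sets. By \eqref{eq:degree}, almost every point of $B_2$ lies in a set $A_i$ with $|A_i|\geq\mu|B_1|$. Thus finitely many of them, say $A_1,\dots,A_N$, cover $B_2$ up to a null set.

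Let $S$ be the union of the sets $\{R_i=R_j\}$ for $1\leq i<j\leq N$. A nonzero skew-symmetric matrix has rank at least two. Hence $S$ is a finite union of affine subspaces of codimension at least two, and $B_2\setminus S$ is connected. Let $U$ be a ball compactly contained in $B_2\setminus S$. The differences $|R_i-R_j|$ are bounded below in $U$, so for almost all $x,y\in U$,
\[
|\mathbf 1_{A_i}(x)-\mathbf 1_{A_i}(y)|\leq C_U\big(|u(x)-u(y)|+|x-y|\big).
\]
It follows that $\mathbf 1_{A_i}\in W^{\sigma,p}(U)$. In the first case, this means
\[
\int_{U\cap A_i}\int_{U\setminus A_i}|x-y|^{-d-1}\d y\d x<\infty,
\]
which forces $|U\cap A_i|=0$ or $|U\setminus A_i|=0$; see \cite{Brezis}. In the second case, Lemma \ref{lem:scalar} gives the same conclusion. Thus each $\mathbf 1_{A_i}$ is locally constant in the connected set $B_2\setminus S$. Consequently $u$ is a rigid motion in $B_2$, a contradiction.
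\end{proof}

\section{Proofs of the main results}\label{s:proofs}

It remains to pass from $L^p$ estimates in interior balls to a $W^{s,p}$ estimate in $\Omega$. This step does not involve $K$. It adapts the classical description of Besov spaces by local polynomial approximation; see \cite{Dorronsoro}.

\subsection{Summing over scales}

For $u\in L^p_{\mathrm{loc}}(\Omega;\R^d)$ and a ball $B$ compactly contained in $\Omega$, let
\[
\alpha(B)=\min_{R\in\cR}|B|^{-1/p}\|u-R\|_{L^p(B)}.
\]
With $\Omega_t=\{x\in\Omega\colon\dist(x,\partial\Omega)>5t\}$, we set
\[
\beta(t)=\Big(\int_{\Omega_t}\alpha(B_t(x))^p\d x\Big)^{1/p},\qquad X(u)=\int_0^\infty t^{-sp-1}\beta(t)^p\d t.
\]

\begin{proposition}\label{prop:sum}
For every $u\in L^p_{\mathrm{loc}}(\Omega;\R^d)$,
\[
\inf_{R\in\cR}\|u-R\|^p_{W^{s,p}(\Omega)}\leq CX(u),
\]
where $C$ depends only on $\Omega$, $s$ and $p$. In the linear case with $p>1$, it remains bounded as $s\to1$.
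\end{proposition}

We begin by extending the local approximation up to the boundary.

\begin{lemma}\label{lem:boundary}
There are $t_0>0$ and $C$, depending only on $\Omega$ and $p$, such that for $z\in\Omega$, $t\leq t_0$ and $U=\Omega\cap B_{2t}(z)$,
\[
\inf_{R\in\cR}\|u-R\|_{L^p(U)}\leq C\int_0^{16t}\|\alpha(B_\rho(\cdot))\|_{L^p(\Omega_\rho\cap B_{Ct}(z))}\frac{\mathrm{d}\rho}{\rho}.
\]
\end{lemma}

\begin{proof}
Let $T=16t$. By the uniform cone property of $\Omega$, there are $L\geq1$ and $t_0>0$ depending only on $\Omega$, and a vector $\nu=\nu(z)$ of length $L$, such that $x+\rho\nu\in\Omega_\rho$ for all $x\in U$ and $0<\rho\leq T$. Set
\[
B^x_\rho=B_\rho(x+\rho\nu),\qquad\Phi(x)=\int_0^T\alpha(B^x_\rho)\frac{\mathrm{d}\rho}{\rho}.
\]
By Minkowski's inequality, it is enough to find $R$ with $\|u-R\|_{L^p(U)}\leq C\|\Phi\|_{L^p(U)}$. We may assume that the last norm is finite.

Fix $\vartheta\in(0,1)$ with $L(1-\vartheta^2)=1/4$. Let $x\in U$ be a Lebesgue point of $u$ with $\Phi(x)<\infty$. We can choose radii $\rho_j\in[\vartheta^{j+1}T,\vartheta^jT]$ such that
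\[
\sum_{j\geq0}\alpha(B^x_{\rho_j})\leq C\Phi(x).
\]
Let $R^x_j$ be an optimal motion in $B^x_{\rho_j}$. The balls with indices $j$ and $j+1$ have radii at least $\frac34\vartheta^jT$, and their centers are at most $\frac14\vartheta^jT$ apart. Both lie in $B_{(L+1)\vartheta^jT}(x)$. Applying \eqref{eq:affine} with $Y$ equal to their intersection, we get
\[
|R^x_j(x)-R^x_{j+1}(x)|\leq C\big(\alpha(B^x_{\rho_j})+\alpha(B^x_{\rho_{j+1}})\big).
\]
The mean of $|R^x_j-u(x)|$ over $B^x_{\rho_j}$ tends to zero, so $R^x_j(x)\to u(x)$ by Lemma \ref{lem:remez}. Hence $|u(x)-R^x_0(x)|\leq C\Phi(x)$.

For two such points $x,x'\in U$, the initial balls have radii at least $3T/4$ and centers at most $T/2$ apart. Using \eqref{eq:affine} once more, we obtain
\[
|u(x)-R^{x'}_0(x)|\leq C\big(\Phi(x)+\Phi(x')\big).
\]
Choose $x'$ with $\Phi(x')^p\leq|U|^{-1}\int_U\Phi^p$ and take $R=R^{x'}_0$.
\end{proof}

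\begin{proof}[Proof of Proposition \ref{prop:sum}]
Assume that $X(u)<\infty$. Unless stated otherwise, constants depend only on $\Omega$ and $p$. We will use that $|\Omega\cap B_t(x)|\geq ct^d$ for $x\in\Omega$ and $t\leq t_0$.

Let $t_j=2^{-j}t_0$, and let $Z_j$ be a maximal $t_j$-separated subset of $\Omega$. The balls $B_{t_j}(z)$, $z\in Z_j$, cover $\Omega$. Let $U_{j,z}=\Omega\cap B_{2t_j}(z)$, let $R_{j,z}\in\cR$ be a best approximation of $u$ in $L^p(U_{j,z})$, and set
\[
a_j^p=\sum_{z\in Z_j}\|u-R_{j,z}\|^p_{L^p(U_{j,z})}.
\]
The balls $B_{Ct_j}(z)$ have bounded overlap. Therefore Lemma \ref{lem:boundary} and Minkowski's inequality give $a_j\leq C\int_0^{16t_j}\beta(\rho)\rho^{-1}\d\rho$. By Hardy's inequality,
\begin{equation}\label{eq:hardy}
\sum_{j\geq0}t_j^{-sp}a_j^p\leq Cs^{-p}X(u).
\end{equation}

Let $R$ be any one of the motions $R_{0,z}$. If $B_{t_0}(z)$ and $B_{t_0}(z')$ meet in $\Omega$, then $|U_{0,z}\cap U_{0,z'}|\geq c$. Since $\Omega$ is connected, \eqref{eq:affine} gives
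\begin{equation}\label{eq:top}
\|u-R\|_{L^p(\Omega)}+\max_{z\in Z_0}|\nabla R_{0,z}-\nabla R|\leq Ca_0.
\end{equation}
Define
\[
q_j^p=\sum_{z\in Z_j}t_j^d\,|\nabla R_{j,z}-\nabla R|^p.
\]
Any two points of $\Omega$ with $t_{j+1}\leq|x-y|<t_j$ lie in a common set $U_{j,z}$. There we write $u-R=(u-R_{j,z})+(R_{j,z}-R)$. Pairs with $|x-y|\geq t_0$ are handled by \eqref{eq:top}. We obtain
\begin{equation}\label{eq:split}
\|u-R\|^p_{W^{s,p}(\Omega)}\leq C\sum_{j\geq0}t_j^{-sp}\big(a_j^p+t_j^pq_j^p\big).
\end{equation}

To estimate $q_j$, assign to each $z\in Z_i$, $i\geq1$, a parent $\hat z\in Z_{i-1}$ with $|z-\hat z|<t_{i-1}$. Then $U_{i,z}\subset U_{i-1,\hat z}$, and \eqref{eq:affine} gives
\[
\sum_{z\in Z_i}t_i^d\,|\nabla R_{i,z}-\nabla R_{i-1,\hat z}|^p\leq Ct_i^{-p}(a_i^p+a_{i-1}^p).
\]
A point of $Z_i$ has at most $C(t_i/t_j)^d$ descendants in $Z_j$. Summing along the lines of ancestors and using \eqref{eq:top}, we get $q_j\leq C\sum_{i\leq j}a_i/t_i$. Equivalently,
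\[
t_j^{1-s}q_j\leq C\sum_{i\leq j}2^{-(1-s)(j-i)}t_i^{-s}a_i.
\]
Young's convolution inequality now bounds the right-hand side of \eqref{eq:split} by $C(1-s)^{-p}\sum_jt_j^{-sp}a_j^p$. Together with \eqref{eq:hardy}, this proves the first assertion.

For the second assertion it suffices to show that $q_j\leq Ca_j/t_j$. We use the classical Korn inequality in Lipschitz domains (see, for example, \cite{ADM}): for $1<p<\infty$,
\[
\inf_{R'\in\cR^{\lin}}\|v-R'\|_{W^{1,p}(\Omega)}\leq C\|\nabla v+\nabla v^T\|_{L^p(\Omega)}.
\]
Let $(\psi_z)_{z\in Z_j}$ be a partition of unity on $\Omega$, with $\psi_z$ supported in $B_{3t_j/2}(z)$ and $|\nabla\psi_z|\leq C/t_j$. Put $v=\sum_z\psi_zR_{j,z}$. If two supports meet in $\Omega$, the corresponding sets $U_{j,z}$ overlap in measure at least $ct_j^d$. Hence \eqref{eq:affine} gives
\[
\|u-v\|_{L^p(\Omega)}\leq Ca_j,\qquad\sum_{z\in Z_j}\|\nabla v-\nabla R_{j,z}\|^p_{L^p(\Omega\cap B_{t_j}(z))}\leq C(a_j/t_j)^p.
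\]
The matrices $\nabla R_{j,z}$ are skew-symmetric. By Korn's inequality there is $R'\in\cR^{\lin}$ with $\|v-R'\|_{W^{1,p}(\Omega)}\leq Ca_j/t_j$. In particular $a_0\leq C\|u-R'\|_{L^p(\Omega)}\leq Ca_j/t_j$, and then \eqref{eq:top} gives $|\nabla R-\nabla R'|\leq Ca_j/t_j$. The bound for $q_j$ follows from the triangle inequality.
\end{proof}

\subsection{Proof of Theorems \ref{thm:korn} and \ref{thm:rigid}}\label{ss:main}

\begin{proof}
For any kernel, Fubini's theorem and the inequality $\lambda k(x,y)\leq|x-y|^{d+sp}K(x,y)$ give
\begin{equation}\label{eq:fubini}
\begin{aligned}
\int_0^\infty\int_{\Omega_t}\cD(B_{5t}(z))\d z\,\frac{\mathrm{d}t}{t^{d+sp+1}}
&\leq C\int_\Omega\int_\Omega k(x,y)\frac{e_u(x,y)^p}{|x-y|^d}\int_{|x-y|/10}^\infty\frac{\mathrm{d}t}{t^{sp+1}}\d y\d x\\
&\leq\frac{C}{s\lambda}\,\cE_\Omega(u),
\end{aligned}
\end{equation}
where $C$ depends only on $d$ and $p$.

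Assume that $\cE_\Omega(u)<\infty$. Then $\cD(\Omega)<\infty$, and Proposition \ref{prop:A1} shows that $u\in L^p_{\mathrm{loc}}(\Omega)$. It also gives $\alpha(B_t(z))^p\leq Ct^{-d}\cD(B_{5t}(z))$ for $z\in\Omega_t$, with a constant independent of $s$. By \eqref{eq:fubini}, $X(u)\leq C(s\lambda)^{-1}\cE_\Omega(u)$. Both theorems now follow from Proposition \ref{prop:sum}.
\end{proof}

\begin{remark}
The constant in \eqref{eq:rigid} cannot remain bounded as $s\to1$, even for $K=|x-y|^{-d-sp}$ on $B_1$. Consider the fold
\begin{equation}\label{eq:fold}
u(x)=(|x_1|,x_2,\dots,x_d).
\end{equation}
Its elongation is at most $|x-y|$ and vanishes unless $|x_1|\leq|x-y|$, so its energy is bounded uniformly in $s$. For any $R$, the map $u-R$ is affine with gradient of norm at least one on one of the two half-balls. Hence $[u-R]^p_{W^{s,p}(B_1)}\geq c/(1-s)$.
\end{remark}

\subsection{Proof of Theorem \ref{thm:equiv}}\label{ss:equiv}

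\begin{proof}
Assume (i). The upper bound gives $K(x,y)\leq\max(\lambda,\Lambda)k(x,y)|x-y|^{-d-sp}$, so \eqref{eq:scalar} holds. Let $u\in W^{s,p}(\Omega;\R^d)$, and let $\sigma<s$ be as in Proposition \ref{prop:small}. As in \eqref{eq:fubini},
\[
\int_0^\infty\int_{\Omega_t}t^{\sigma p}[u]^p_{W^{\sigma,p}(B_{5t}(z))}\d z\,\frac{\mathrm{d}t}{t^{d+sp+1}}\leq\frac{C}{s-\sigma}[u]^p_{W^{s,p}(\Omega)}.
\]
Neither $X(u)$ nor the energy changes when a rigid motion is subtracted from $u$. Propositions \ref{prop:sum} and \ref{prop:small} and the estimate \eqref{eq:fubini} therefore give
\[
\inf_{R\in\cR^{\lin}}\|u-R\|^p_{W^{s,p}(\Omega)}\leq CX(u)\leq C\tau\inf_{R\in\cR^{\lin}}[u-R]^p_{W^{s,p}(\Omega)}+\frac{C_\tau}{\lambda}\cE^{\lin}_\Omega(u),
\]
with $C$ independent of $\tau$. The infima are finite. For small $\tau$ we absorb the first term on the right and obtain \eqref{eq:korn}. The hypotheses are inherited by each ball $2B\subset\Omega$ and are invariant under scaling. Applying the result on the unit ball and scaling back gives (ii).

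Conversely, assume (ii) and apply it to $u=(\varphi,0,\dots,0)$. Let $R(x)=Qx+b$ with $Q$ skew-symmetric. The last $d-1$ rows of $Q$ determine $Q$, and the last $d-1$ components of $u-R$ are those of $-R$. Hence $[R]_{W^{s,p}(B)}\leq C[u-R]_{W^{s,p}(B)}$, and so $[\varphi]_{W^{s,p}(B)}\leq C[u-R]_{W^{s,p}(B)}$. Since $e^{\lin}_u(x,y)\leq|\varphi(x)-\varphi(y)|$, we obtain (i).
\end{proof}

\subsection{Proof of Theorem \ref{thm:threshold}}

\begin{proof}
For (a), use Proposition \ref{prop:half} in place of Proposition \ref{prop:A1} in Subsection \ref{ss:main}. For (b), Proposition \ref{prop:small} applies because $sp>1$, and the absorption argument of Subsection \ref{ss:equiv} gives \eqref{eq:korn}.

For sharpness, let $\Omega=B_1$ and
\[
K(x,y)=|x-y|^{-d-sp}\,\mathbf 1_{\{x_1y_1>0\}}.
\]
This kernel satisfies \eqref{eq:A2} with $\lambda=1$ and $\mu=1/2$. The fold \eqref{eq:fold} is Lipschitz, has zero energy, and is not a rigid motion. Thus \eqref{eq:rigid} fails.

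Let $B^+=B_1\cap\{x_1>0\}$ and $u=(\mathbf 1_{B^+},0,\dots,0)$. If $sp<1$, then $u\in W^{s,p}(B_1;\R^d)$ and $\cE^{\lin}_{B_1}(u)=0$, so \eqref{eq:korn} fails. If $sp=1$, then $p>1$ and $C_c^\infty(B^+)$ is dense in $W^{s,p}(B^+)$; see \cite[Theorem 1.4.2.4]{Grisvard}. Choose $\varphi_n\in C_c^\infty(B^+)$ converging to $1$ in this space, extend them by zero, and let $u_n=(\varphi_n,0,\dots,0)$. Then $\cE^{\lin}_{B_1}(u_n)\to0$ and $u_n\to u$ in $L^p(B_1)$. Since $u$ has positive distance from $\cR^{\lin}$ in $L^p(B_1)$, the estimate \eqref{eq:korn} fails in this case too.
\end{proof}

\end{document}
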